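# Optimal thresholds, local Remez inequalities and zero sets for functions with controlled derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** For functions on a convex body whose derivatives are bounded by a log-convex sequence, Rainer proved a Remez inequality and a bound for the zero set in terms of the Bang degree. We halve the Remez exponent, make the constant absolute, and prove the inequality on every ball. In particular, $\log|f|$ is in BMO. We bound the zero set in every ball linearly in the degree, with a purely dimensional constant. We also lower the degree itself. The threshold $e$ in its definition can be replaced by any number above $2$, if the starting index is enlarged, and by any number above $\pi/2$ for weights that grow fast enough. Both $2$ and $\pi/2$ are optimal.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body of diameter at most $\delta$. Fix $0<\mu_1\le\mu_2\le\cdots$ and $0<b\le M_0$, and put
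$$M_j=M_0\mu_1\cdots\mu_j,\qquad j_0=\lceil\log(M_0/b)\rceil .$$
Write $\|f\|_E=\sup_E|f|$. A real function $f$ is *controlled to order $n$* if it is $C^n$ near $K$, $\|f\|_K\ge b$, and
$$|\partial_v^jf(x)|\le M_j\qquad(x\in K,\ |v|=1,\ 0\le j\le n).$$
The derivative bounds assumed in [R1] imply these. Let $Z_f$ be the zero set of $f$ in $K$, and define
$$S(k,n)=\sum_{k<j\le n}\frac1{\mu_j},\qquad D(\kappa,k)=\sup\{n: S(k,n)<\kappa\delta\}.$$
The *Bang degree* is $\mathbf N=D(e,j_0)$. For a convex body $L$ and $E\subset L$, put
$$\gamma(E,L)=1-\Big(1-\frac{|E|}{|L|}\Big)^{1/d}\ \ge\ \frac{|E|}{d|L|}.$$
Sets called $E$ are always measurable and of positive measure.

### Known results

Bang [B] bounded the number of zeros of a function of one variable by its Bang degree. Nazarov, Sodin and Volberg [NSV, Theorem B] for $d=1$, and Rainer [R1, Theorem 5.4] for all $d$, proved
$$\|f\|_K\le\Big(\frac{C_\mu}{\gamma(E,K)}\Big)^{2\mathbf N}\|f\|_E,\qquad C_\mu=4\exp\Big(4+\sup_{1\le s\le2\mathbf N}\frac{s\mu'(s)}{\mu(s)}\Big).\tag{1.1}$$
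Here $\mu(s)$ interpolates the weight, and $2\mathbf N$ derivatives are needed. The constant $C_\mu$ can be arbitrarily large.

For $f\in C^\infty$, Rainer [R1, Theorem 4.6], following Yomdin [Y], proved $\mathcal H^{d-1}(Z_f)\le C\mathbf N\delta^{d-1}$, with $\mathbf N$ computed for $b/2$. This $C$ depends on the size of a ball on which $|f|>b/2$, and it blows up as $b\to0$.

The recent paper [R2] extends (1.1) to non-convex tame sets. Its exponent is still twice a Bang degree, and its constant still depends on the weight. Both [R1] and [R2] point out that their estimates do not give $\log|f|\in\mathrm{BMO}$, which is known for analytic functions [Br].

The papers [NSV], [R1], [R2] and [R3] all use the threshold $e$. The factor $2/\pi$ appears in sharp results for regular classes on the whole line [MS]. It is remarked in [NSV] that Hirschman's work [H] probably improves the constant in Bang's zero count for regular weights. For Laplace eigenfunctions, a related local nodal bound in terms of the doubling index is proved in [L].

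### New results

Write $K(x,r)=K\cap\overline B(x,r)$.

**Theorem A.** *There are constants $A_\kappa\in\mathbb N$ and $H_\kappa>0$, depending only on $\kappa$, with the following property. Let $N$ be any one of these numbers:*

* *(a) $N=D(\kappa,j_0)$ with $\kappa=e$, that is, $N=\mathbf N$;*
* *(b) $N=D(\kappa,A_\kappa(j_0+1))$ with $\kappa>2$;*
* *(c) $N=D(\kappa,j_0)$ with $\kappa>\pi/2$, provided $\delta\mu_j\ge H_\kappa j$ for all $j>j_0$.*

*Suppose $1\le N<\infty$ and $f$ is controlled to order $N+1$. Then, for $E\subset K$,*
$$\|f\|_K\le\Big(\frac{C}{\gamma(E,K)}\Big)^{N}\|f\|_E.\tag{1.2}$$
*Moreover, for every $L=K(x,r)$ with $x\in K$ and $r>0$,*
$$\|f\|_L\le\Big(\frac{Cd\,|L|}{|E|}\Big)^N\|f\|_E\qquad(E\subset L),\tag{1.3}$$
$$\frac1{|L|}\int_L\Big|\log|f|-\frac1{|L|}\int_L\log|f|\Big|\le CN\log(2d),\tag{1.4}$$
$$\mathcal H^{d-1}(Z_f\cap L)\le C_d\,N\,r^{d-1}.\tag{1.5}$$
*Here $C$ depends only on $\kappa$, and $C_d$ only on $\kappa$ and $d$. The theorem is false for $\kappa<2$ in (b) and for $\kappa<\pi/2$ in (c), whatever $A_\kappa$ and $H_\kappa$ are.*

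Case (a) needs no hypothesis beyond those of [R1], and there $C$ is absolute. No lower bound for $\|f\|_L$ is assumed in (1.3)–(1.5).

Case (c) applies, for small $b$, to every quasianalytic weight with $\mu_j/j\to\infty$. For example, take $\delta=1$, $\mu_j=cj\log(ej)$ and $b\to0$. The Remez exponent then drops from $j_0^{\exp(ec)+o(1)}$ to $j_0^{\exp(\pi c/2)+o(1)}$.

We do not optimize the constants, and we do not treat the endpoint values of $\kappa$ or non-convex $K$.

The main ingredient is a sharp form of Bang's inequality. Let $M_0=1$. Call $g\in C^m[0,1]$ *$m$-flat* if $|g^{(j)}|\le M_j$ for $j\le m$ and $g^{(j)}(0)=0$ for $j<m$.

**Theorem B.** *Let $g$ be $m$-flat, $k\ge0$, and $S(k,m)\ge\kappa$.*

* *(i) If $t>0$ and $\kappa>(e^t-e^{-t})/t$, then $|g(1)|\le C(\kappa,t)e^{-tk}$.*
* *(ii) If $\kappa>\pi/2$ and $\mu_j\ge H(\kappa)j$ for $k<j\le m$, then $|g(1)|\le C(\kappa)e^{-k}$.*

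Bang's method gives (i) with the threshold $e^t/t$. Our threshold is optimal for every $t$, and it tends to $2$ as $t\to0$.

## 2. Proof of Theorem B

We use Laplace transforms, as in Carleman's proof of the Denjoy–Carleman theorem. On a finite interval these produce boundary terms. We absorb them by gluing, in the manner of Dyn'kin's almost analytic extensions.

In this section $z=x+iy=re^{i\theta}$ and $x^+=\max(x,0)$. Let $\omega_s$ be the measure $d\theta$ on the circle $r=s$, so that $\Delta\log^+(r/s)=\omega_s$. Let $\sigma$ be length measure on the imaginary axis.

We need the standard Carleman–Hörmander inequality
$$\int|u|^2e^{2\Phi}\,\Delta\Phi\le2\int|\bar\partial u|^2e^{2\Phi},\qquad u\in C_c^\infty(\mathbb C).\tag{2.1}$$
For smooth real $\Phi$, put $h=ue^\Phi$. Integration by parts gives
$$\|(\bar\partial-\Phi_{\bar z})h\|_2^2-\|(\partial+\Phi_z)h\|_2^2=\tfrac12\int|h|^2\Delta\Phi,$$
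which proves (2.1). By mollification, (2.1) also holds for continuous $\Phi$ whose Laplacian is a locally finite signed measure.

**Lemma 1.** *Let $g$ be $m$-flat, $3\le k<m$, $\rho>1$ and $t>0$. Put*
$$\nu_j=\rho^2\mu_j,\qquad R=e^t\nu_k,\qquad\varphi=\sum_{k<j\le m}\log^+(r/\nu_j).$$
*Suppose a continuous function $W$ on $\mathbb C$ and a number $\Lambda\ge0$ satisfy:*

* *(W1) $W\ge0$, and $W-x^+$ is bounded below;*
* *(W2) $W\le\varphi$ on $r=R$;*
* *(W3) $\Delta(\varphi-W)\ge-\Lambda\sigma$.*

*Then $|g(1)|\le C(\rho,t,\Lambda)(1+\mu_2)^{3/2}e^{-tk}$.*

*Proof.* Let $F_j(z)=\int_0^1g^{(j)}(s)e^{z(1-s)}ds$ and $c_j=g^{(j)}(1)$. Then $|F_j|\le M_je^{x^+}$, and flatness gives $F_{j+1}=zF_j+c_j$ for $j<m$.

Fix a smooth nondecreasing $\psi$ that equals $0$ on $(-\infty,\rho]$ and $1$ on $[\rho^2,\infty)$. Put $\psi_j(r)=\psi(r/\mu_{j+1})$ for $0\le j<m$, and $\psi_{-1}=1$, $\psi_m=0$. Define the smooth function
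$$U=zF_0+\sum_{j=0}^{m-1}\psi_jc_jz^{-j}=z\sum_{j=0}^m(\psi_{j-1}-\psi_j)z^{-j}F_j.$$
The two expressions agree by the recurrence. By the first, the mean of $U$ on $r=R$ is $g(1)$. In the second, the coefficients $\psi_{j-1}-\psi_j$ are nonnegative and sum to $1$.

Let $T(r)=\prod_{i=1}^m\max(1,r/\nu_i)$. Both $\psi_{j-1}-\psi_j$ and $\psi_j'$ are supported in $\rho\mu_j\le r\le\nu_{j+1}$, with no lower restriction for $j=0$ and no upper restriction for $j=m$. In that range
$$T(r)\le\prod_{i\le j}\frac r{\rho\mu_i}=\frac{r^j}{\rho^jM_j}.$$
Hence $T|U|\le re^{x^+}$ and $T|\bar\partial U|\le\sum_{j<m}\rho^{-j}|\psi_j'(r)|$. The $L^2(\mathbb C)$ norm of $\psi_j'(r)$ does not depend on $\mu_{j+1}$. Therefore $\|T\bar\partial U\|_2\le C(\rho)$.

Now put
$$\Phi=\log^+(r/R)+\sum_{4\le j\le k}\log^+(r/\nu_j)+\varphi-W.$$
Then $\Delta\Phi\ge\omega_R-\Lambda\sigma$. Since $R\ge\nu_3$,
$$e^\Phi\le T\min(1,\nu_2/r)^2e^{-W}.$$
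By (W1), the function $h=Ue^\Phi$ is $O(1/r)$ at infinity, and $|h|\le r\min(1,\nu_2/r)^2$ on the imaginary axis.

Apply (2.1) to $\chi(\eta z)U$, where $\chi$ is a cutoff equal to $1$ near $0$, and let $\eta\to0$. The term containing the derivative of the cutoff tends to $0$: that derivative has constant $L^2$ norm, and $h\to0$ at infinity. We obtain
$$\int|h|^2d\omega_R\le2\|T\bar\partial U\|_2^2+\Lambda\int|h|^2d\sigma\le C(\rho)+\tfrac83\Lambda\nu_2^3.$$
By (W2), $\Phi\ge(k-3)t$ on $r=R$. So the left side is at least $2\pi e^{2(k-3)t}|g(1)|^2$. ∎

**A reduction.** Theorem B is trivial for $k<3$, because $|g|\le1$. For $k\ge3$ it suffices to prove it with an extra factor $(1+\mu_2)^{3/2}$. Indeed, choose $\eta>0$ so that $\kappa-\eta$ still exceeds the threshold. Apply the weaker estimate with $\kappa-\eta$ and $k+\lfloor\eta\mu_2\rfloor$ in place of $\kappa$ and $k$. The resulting gain $e^{-t\lfloor\eta\mu_2\rfloor}$, with $t=1$ in (ii), absorbs the extra factor.

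It remains to construct $W$. The functions below are defined by the given formulas for $x>0$, and are zero for $x\le0$. They are Lipschitz, and harmonic away from the imaginary axis and finitely many circles.

On a circle $r=s$, the Laplacian of such a function is $\omega_s$ times the jump of its derivative $r\partial_r$. On the axis, $\Delta W=\partial_xW(0+,y)\,\sigma$, which is at most $\Lambda\sigma$ if $|W|\le\Lambda x^+$.

**Proof of (i).** Let $v(z)=(r-1/r)^+\cos\theta$. Then $0\le v\le x^+$ and $v\ge x^+-1$. In $x>0$ we have $\Delta v=2\cos\theta\;\omega_1$.

Choose $\rho>1$ with $\kappa/\rho^2\ge2\sinh(t)/t$, and set
$$\lambda=\frac{\rho^2}{S(k,m)}\le\frac t{2\sinh t}<\frac12,\qquad W(z)=\lambda\sum_{k<j\le m}v(z/\nu_j).$$
Since $\lambda\sum_{k<j\le m}1/\nu_j=1$ and $2\lambda<1$, conditions (W1) and (W3) hold with $\Lambda=1$. For $j>k$, the number $u=\log^+(R/\nu_j)$ lies in $[0,t]$. So on $r=R$ we have $\lambda v(z/\nu_j)\le2\lambda\sinh u\le u$. This gives (W2). ∎

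**Proof of (ii).** Choose $\rho>1$, $0<\lambda<2/\pi$ and $0<\varepsilon<1$ with $\lambda(\kappa/\rho^2-3\varepsilon)\ge1$. We first construct a function $w$ and a number $\Gamma\ge3$, depending only on $\lambda$, such that
$$\begin{gathered}|w|\le\Gamma x^+,\qquad w=0\ \text{ for }r\le1/\Gamma,\qquad w\ge\lambda x^+\ \text{ for }r\ge\Gamma,\\ \Delta w\le\omega_1\ \text{ in }x>0.\end{gathered}\tag{2.2}$$

Let $q(\theta)=\sum_{l\text{ odd}}q_l\cos l\theta$ be a Fejér mean of $\operatorname{sgn}\cos\theta$. Then $q\le1$. As the order grows, $q_1\to4/\pi$, so we can arrange $q_1>2\lambda$. Put $Q=\sum l|q_l|$, and choose $0<\alpha<1$ with $q_1-Q\alpha^2>2\lambda$.

For odd $l\ge3$ let $v_l=\frac1{2l}\min(r,1/r)^l\cos l\theta$. In $x>0$ we have $\Delta v_l=-\cos l\theta\;\omega_1$. Define
$$w(z)=\frac{q_1}2v(z)-\frac{Q\alpha^3}2v(z/\alpha)-\sum_{l\ge3}q_l\big(v_l(z)-\alpha^lv_l(z/\alpha)\big).$$
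This vanishes for $r\le\alpha$. For odd $l$ and $x>0$ we have $|\cos l\theta|\le l\cos\theta$. Hence, in $x>0$,
$$\Delta w=q\,\omega_1-\Big(Q\alpha^3\cos\theta+\sum_{l\ge3}q_l\alpha^l\cos l\theta\Big)\omega_\alpha\le\omega_1.$$
Also $w/x$ is bounded in $x>0$, and it tends uniformly to $(q_1-Q\alpha^2)/2>\lambda$ as $r\to\infty$. So (2.2) holds for large $\Gamma$.

Now suppose $\mu_j\ge Hj$ for $k<j\le m$, where $H=4\Gamma^3/\varepsilon$. Decreasing $m$, we may assume $\kappa\le S(k,m)\le\kappa+1$. All indices below lie in $(k,m]$. At most $s/H$ of the $\nu_j$ are at most $s$. Therefore
$$\sum_{j:\ s\le\nu_j\le\Gamma^2s}\frac1{\nu_j}\le\frac{\Gamma^2}H=\frac\varepsilon{4\Gamma}\qquad(s>0).\tag{2.3}$$

Let $k_1$ be the least index with $\sum_{k<j\le k_1}1/\nu_j\ge\varepsilon$, and let $\mathcal J=\{j:\nu_j>3\Gamma\nu_{k_1}\}$. By (2.3), $\sum_{\mathcal J}1/\nu_j\ge\kappa/\rho^2-3\varepsilon$. Take $t=1$ and
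$$W(z)=\frac13\sum_{k<j\le k_1}v(z/\nu_j)+\sum_{j\in\mathcal J}w(z/\nu_j).$$

Condition (W3) holds with $\Lambda=\Gamma(\kappa+1)$.

The second sum vanishes for $r\le3\nu_{k_1}$, and in particular on $r=R$. Since $\frac23\sinh1<1$, (W2) follows as in (i).

For $r\ge3\nu_{k_1}$, the first term of $W$ is at least $\frac8{27}\varepsilon x^+$. A term of the second sum can be negative only if $r/\Gamma<\nu_j<\Gamma r$. By (2.2) and (2.3), these terms total at least $-\varepsilon x^+/4$. Thus $W\ge0$ everywhere. For large $r$ we have $W\ge\lambda x^+\sum_{\mathcal J}1/\nu_j\ge x^+$. This proves (W1). ∎

## 3. A lower bound on every small ball

We turn to Theorem A. After rescaling, $\delta=M_0=1$. From now on, constants depend only on $\kappa$ unless indicated otherwise.

The integer $N$ stays fixed. We may increase the $\mu_j$, keeping them nondecreasing, because this preserves the bounds on $f$.

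**Lemma 2.** *There is $\varepsilon=\varepsilon(\kappa)\in(0,1)$ with the following property. In each of the cases (a)–(c), after increasing the $\mu_j$, there are an integer $p\ge0$ and $\kappa'\in[1,\kappa]$ such that:*

* *(P1) $\mu_1\ge\varepsilon(p+j_0+1)$;*
* *(P2) $S(p,N+1)\ge\kappa'+2\varepsilon$;*
* *(P3) if $S(p,m)\ge\kappa'$, then every $m$-flat $g$ satisfies $|g(1)|\le(1-\varepsilon)e^{-j_0}$.*

*Proof.* We use the following operation. Suppose $p\le k$ and $S(k,N+1)\ge\kappa''>0$. *Raising* means replacing each $\mu_j$ by
$$\max\big(\mu_j,\ (k+1-p)/\kappa''\big).$$
After raising, $S(p,N+1)\ge\kappa''$. Indeed, either no term with $j>k$ changes, or the new terms with $p<j\le k+1$ already sum to $\kappa''$.

In every case below, raising gives (P1) and (P2) once $\varepsilon$ is small enough.

*Case (b).* Fix $2<\kappa'<\kappa$ and $t>0$ with $2\sinh(t)/t<\kappa'$. By Theorem B(i), there is an integer $P\ge1$ such that (P3) holds, for every weight, with $p=P(j_0+1)$ and $\varepsilon\le1/2$. Set $A_\kappa=2P$. Raise with $k=2p$ and $\kappa''=\kappa$.

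*Case (c).* Fix $\pi/2<\kappa'<\kappa''<\kappa$. By Theorem B(ii), (P3) holds with $p=P(j_0+1)$ for a suitable integer $P\ge1$, provided $H_\kappa\ge H(\kappa')$. The growth condition on $\mu$ survives raising. Taking $H_\kappa$ large also gives
$$S(j_0,2p)\le2P/H_\kappa\le\kappa-\kappa''.$$
So $S(2p,N+1)\ge\kappa''$, and we raise with $k=2p$.

*Case (a).* We have $2\sinh(1.2)/1.2<2.6$. By Theorem B(i), there is an absolute integer $J\ge1$ such that, for every weight and every $m$-flat $g$,
$$k\ge J,\quad S(\lceil0.9k\rceil,m)\ge2.6\quad\Longrightarrow\quad|g(1)|\le\tfrac12e^{-k}.$$
Suppose first that $j_0\ge J$ or $\mu_{j_0+1}\ge20J$. Then $k=\max(j_0,J)$ satisfies $S(k,N+1)\ge e-0.05>2.66$. Take $p=\lceil0.9k\rceil$ and $\kappa'=2.6$, and raise with $\kappa''=2.66$.

Now suppose $j_0<J$ and $\mu_{j_0+1}<20J$. Raise with $p=k=j_0$ and $\kappa''=e$. We still have $\mu_{j_0+1}<20J$. Fix $u\in(1,2)$ such that
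$$\beta:=e^{-1}\sum_{i=0}^J\frac{u^i}{i!}<1,\qquad\text{and put}\quad\kappa'=e-\frac{u-1}{20J}.$$
We prove (P3) by Bang's argument with a longer last step.

Let $g$ be $m$-flat, with $S(j_0,m)\ge\kappa'$. Say that $s\in[0,1]$ has *level $q$* if $|g^{(j)}(s)|\le e^{j-q}M_j$ for all $j\le m$. The point $0$ has level $m$.

Suppose $s$ has level $q$, where $1\le q\le m$. Let $0\le h\le\xi/(e\mu_q)$ with $s+h\le1$. For $j<q$, Taylor's formula with remainder in $g^{(q)}$ gives
$$|g^{(j)}(s+h)|\le\sum_{i=0}^{q-j}e^{j+i-q}M_{j+i}\frac{h^i}{i!}\le e^{j-q}M_j\sum_{i=0}^q\frac{\xi^i}{i!}.\tag{3.1}$$
With $\xi=1$, this shows that $s+h$ has level $q-1$. By induction, every point of $[0,1]$ up to $S(q,m)/e$ has level $q$.

Finally take $q=j_0+1\le J$ and $\xi=u$. We have
$$S(q,m)+u/\mu_q=S(j_0,m)+(u-1)/\mu_q\ge e.$$
So (3.1) reaches the point $1$, and gives $|g(1)|\le\beta e^{-j_0}$. ∎

The slack in (P2) lets us stop before $\mu_n$ becomes too large. This is why no regularity of the weight is needed.

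**Proposition 3.** *There are $A=A(\kappa)\ge1$ and integers $1\le m\le n\le N+1$ such that*
$$n\le A(n-m+1),\qquad\mu_n\le AN,\qquad S(0,n)\le A,\tag{3.2}$$
*and the following holds. If $g\in C^n[0,1]$, $|g^{(j)}|\le M_j$ for $j\le n$, and $|g(1)|\ge e^{-j_0}$, then*
$$|g^{(j)}(0)|\ge e^{-An}M_j\quad\text{for some }j<m.\tag{3.3}$$

*Proof.* Let $m$ and $n$ be least with $S(p,m)\ge\kappa'$ and $S(p,n)\ge\kappa'+\varepsilon$. Put $\ell=n-m+1$. By minimality and (P2), both $S(m-1,n)$ and $S(n-1,N+1)$ exceed $\varepsilon$. Hence
$$\mu_m\le\ell/\varepsilon,\qquad\mu_n\le(N+1)/\varepsilon.$$
Minimality also gives $m-1-p\le\kappa\mu_m$, and (P1) gives $p+j_0+1\le\mu_m/\varepsilon$. Thus $m+j_0+\mu_m\le C\ell$. Finally,
$$S(0,n)\le(p+1)/\mu_1+S(p,n-1)\le1/\varepsilon+\kappa+1.$$
This proves (3.2).

Put $\eta=e^{\mu_m}\max_{j<m}|g^{(j)}(0)|/M_j$. Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $m-1$. Since $M_{j+i}\le M_j\mu_m^i$ for $j+i\le m$, we have $|P^{(j)}|\le\eta M_j$ on $[0,1]$. So $(g-P)/(1+\eta)$ is $m$-flat, and (P3) gives
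$$e^{-j_0}\le\eta+(1+\eta)(1-\varepsilon)e^{-j_0}\le2\eta+(1-\varepsilon)e^{-j_0}.$$
Therefore $\eta\ge\varepsilon e^{-j_0}/2$. Since $j_0+\mu_m\le Cn$, (3.3) follows. ∎

Fix these $m$ and $n$. Fix $a\in K$ with $|f(a)|=\|f\|_K\ge e^{-j_0}$. Put
$$R_s=M_n(2s)^n/n!.$$
On any segment of length at most $2s$ in $K$, the number $R_s$ bounds the error of Taylor approximation or Lagrange interpolation of $f$ of degree $n-1$.

**Lemma 4.** *For each $B\ge2$ there is $\tau=\tau(B,\kappa)\in(0,1)$ such that $s_B:=\tau n/\mu_n\le1/2$ and*
$$\|f\|_{K(x,s)}\ge B^nR_s\qquad(x\in K,\ 0<s\le s_B).$$

*Proof.* Apply Proposition 3 to $g(t)=f(x+t(a-x))$, and let $j<m$ be as in (3.3). Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $n-1$.

Lagrange interpolation at the points $is/n$, $0\le i\le n$, gives
$$|P(z)|\le\frac{(4n)^n}{n!}\|P\|_{[0,s]}\le(4e)^n\|P\|_{[0,s]}\qquad(z\in\mathbb C,\ |z|\le s).$$
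Now use Cauchy's inequality, together with $M_n\le M_j\mu_n^{n-j}$ and $n!/j!\ge(n/e)^{n-j}$. This gives
$$\|P\|_{[0,s]}\ge(4e^{1+A})^{-n}\frac{M_js^j}{j!}\ge(8e^{1+A})^{-n}\Big(\frac n{e\mu_ns}\Big)^{n-j}R_s.$$
By (3.2), $n-j\ge n/A$. For $\tau\le1/e$, the right side is therefore at least $(8e^{1+A})^{-n}(e\tau)^{-n/A}R_s$. For small $\tau$ this exceeds $(2B)^nR_s$. Hence
$$\|f\|_{K(x,s)}\ge\|g\|_{[0,s]}\ge\|P\|_{[0,s]}-R_s\ge B^nR_s.$$
Finally $n/\mu_n\le S(0,n)\le A$, so $s_B\le1/2$ if $\tau\le1/(2A)$. ∎

Write $s_*=s_2$. We may assume $s_B\le s_*$ for all $B$. With $\tau=\tau(2,\kappa)$, (3.2) gives
$$s_*^{-n}\le e^{\mu_n/\tau}\le e^{CN},\qquad R_{s_*/2}\ge\tau^n\frac{M_n}{\mu_n^n}\ge\tau^ne^{-\mu_nS(0,n)}\ge e^{-CN}.\tag{3.4}$$

## 4. The Remez inequalities and BMO

As in [NSV], we treat small scales first. We may replace $E$ by its closure. We use two known facts.

**Interpolation** [NSV, (4.1)]. Let $I\subset K$ be a segment of length at most $2s$, and suppose $E\cap I$ has relative length at least $\gamma$ in $I$. Then
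$$\|f\|_I\le(2e/\gamma)^{n-1}\|f\|_E+R_s.$$
This follows by Lagrange interpolation at $n$ points of $E\cap I$ with gaps at least $\gamma|I|/(n-1)$, or at one point if $n=1$.

**Rays** [BG]. Let $L$ be a convex body, $y\in L$, $E\subset L$ and $0<\gamma<\gamma(E,L)$. Then some nontrivial segment in $L$ with endpoint $y$ meets $E$ in relative length at least $\gamma$. Otherwise, polar coordinates at $y$ would give $|E|\le(1-(1-\gamma)^d)|L|<|E|$.

**Step 1: small balls.** Let $L=K(x,s)$ with $s\le s_*$. Apply the two facts with $y$ a maximum point of $|f|$ on $L$, and let $\gamma\uparrow\gamma(E,L)$. By Lemma 4, $R_s\le\frac12\|f\|_L$. So
$$R_s\le\|f\|_L\le2\Big(\frac{2e}{\gamma(E,L)}\Big)^{n-1}\|f\|_E.\tag{4.1}$$
Since $n-1\le N$, this proves (1.3) for $r\le s_*$.

**Step 2: convex bodies containing $a$.** Let $L\subset K$ be a convex body with $a\in L$, and let $E\subset L$. We claim that
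$$1\le e^{CN}\gamma(E,L)^{-(n-1)}\|f\|_E.\tag{4.2}$$
Let $0<\gamma<\gamma(E,L)$, and choose a segment $[y,a]$ on which $E$ has relative length at least $\gamma$. The function $g(t)=f(y+t(a-y))$ satisfies the same bounds as $f$, with $[0,1]$ in place of $K$. So (4.1) holds for $g$, with the same $n$ and $s_*$.

Cut $[0,1]$ into $\lceil1/(2s_*)\rceil$ equal intervals. Their half-length $s$ lies in $[s_*/2,s_*]$. In one of them, the preimage of $E$ has relative length at least $\gamma$. By (3.4) and (4.1),
$$e^{-CN}\le R_s\le2(2e/\gamma)^{n-1}\|f\|_E.$$
This proves (4.2). Taking $L=K$ and using $\|f\|_K\le1$ gives (1.2).

**Step 3: large balls.** Since $K(x,r)=K(x,1)$ for $r\ge1$, it remains to treat $L=K(x,r)$ with $s_*<r\le1$. Let $\widehat L$ be the convex hull of $L$ and $a$. We claim that
$$|\widehat L|\le(1+1/r)|L|.\tag{4.3}$$
This uses only that $L$ is a convex body containing $x$ and $x'=x+r(a-x)$. By approximation we may assume that $L$ is a polytope.

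Up to null sets, $\widehat L\setminus L$ is then the union of the cones with apex $a$ over the facets visible from $a$. If a facet has outer unit normal $\mathbf n$ and contains a point $y$, then
$$\langle a-y,\mathbf n\rangle\le\langle a-x,\mathbf n\rangle=r^{-1}\langle x'-x,\mathbf n\rangle\le r^{-1}\langle y-x,\mathbf n\rangle.$$
So each such cone has at most $1/r$ times the volume of the cone with apex $x$ over the same facet. The latter cones lie in $L$ and have disjoint interiors. This proves (4.3).

Now apply (4.2) to $\widehat L$:
$$\|f\|_L\le1\le e^{CN}\Big(\frac{2d|L|}{s_*|E|}\Big)^{n-1}\|f\|_E.$$
By (3.4), this proves (1.3).

**Step 4: BMO.** Let $L=K(x,r)$. By Lemma 4, $\|f\|_L>0$. Put $u=\log(\|f\|_L/|f|)\ge0$. Applying (1.3) to $E=\{y\in L:u(y)\ge\lambda\}$ gives $|E|\le Cd\,e^{-\lambda/N}|L|$. Therefore
$$\frac1{|L|}\int_Lu\le\int_0^\infty\min(1,Cd\,e^{-\lambda/N})\,d\lambda=N(1+\log(Cd)).$$
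The mean oscillation of $\log|f|$ on $L$ is at most twice this, which proves (1.4).

## 5. The zero set

We use pencils of lines, as in [Y] and [R1]. The difference is that we work on small balls, where at least half of all points can serve as the centre of a pencil.

By (3.3), applied as in Lemma 4, some derivative of $f$ of order less than $n$ is nonzero at each point of $K$. Consequently
$$Z_f\subset\bigcup_{|\alpha|\le n-2}\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}.$$
This is a finite union of $C^1$ hypersurfaces. So $Z_f$ is countably rectifiable and has a Borel field of unit normals.

Take $B=4ed$ and $L=K(x,s)$ with $s\le s_B$. Put $G=\{y\in L:|f(y)|>R_s\}$. Then $|G|\ge|L|/2$. Otherwise (4.1), applied to $E=L\setminus G$, would give
$$\|f\|_L\le2(4ed)^{n-1}R_s<B^nR_s,$$
contrary to Lemma 4.

Every line through a point $y\in G$ meets $Z_f\cap L$ in at most $n-1$ points. Indeed, interpolation at $n$ zeros would give $|f(y)|\le R_s$. We now deduce that
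$$\mathcal H^{d-1}(Z_f\cap K(x,s))\le C_d\,n\,s^{d-1}\qquad(s\le s_B).\tag{5.1}$$

For $d=1$ this is immediate, so let $d\ge2$. By John's theorem there is an affine bijection $\Psi$ with $\overline B(0,1)\subset\Psi L\subset\overline B(0,d)$. Since $\operatorname{diam}L\le2s$, the map $\Psi^{-1}$ is $s$-Lipschitz. Put $Z'=\Psi(Z_f\cap L)$ and $G'=\Psi G$, and let $\mathbf n$ be a unit normal field on $Z'$.

For $y\in G'$, the radial projection $z\mapsto(z-y)/|z-y|$ is at most $(n-1)$-to-one on $Z'$. Its tangential Jacobian is $|\langle\mathbf n(z),z-y\rangle|/|z-y|^d$. The area formula gives
$$\int_{Z'}|\langle\mathbf n(z),z-y\rangle|\,d\mathcal H^{d-1}(z)\le(2d)^d\,n\,\mathcal H^{d-1}(\mathbb S^{d-1}).\tag{5.2}$$

We have $G'\subset\overline B(0,d)$ and $|G'|\ge\frac12|B(0,1)|$. So any slab of sufficiently small width, depending only on $d$, contains at most half of $G'$. It follows that
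$$\int_{G'}|\langle\mathbf n(z),z-y\rangle|\,dy\ge c_d>0\qquad(z\in Z').$$
Integrating (5.2) over $G'$ gives $\mathcal H^{d-1}(Z')\le C_dn$. Applying $\Psi^{-1}$ proves (5.1).

Since $n\le2N$, this gives (1.5) for $r\le s_B$. For $s_B<r\le1$, cover $K(x,r)$ by at most $(3r/s_B)^d$ sets $K(x_i,s_B)$ with $x_i\in K$. Then
$$\mathcal H^{d-1}(Z_f\cap K(x,r))\le C_d\,\frac n{s_B}\,r^d\le C_d\,\mu_nr^d\le C_d\,Nr^{d-1}.$$
The case $r>1$ follows from the case $r=1$. This proves (1.5).

## 6. Optimality

In the first three examples, $K=[0,1]$ and $\delta=M_0=1$. If $f$ has a zero of order $m>N$ at $0$, then (1.2) fails for every $C$, as one sees from $E=[0,\eta]$ with $\eta\to0$.

**The threshold 2.** Let $J_m$ be the Bessel function, and let $\mu_j\equiv\mu$. The entire function
$$f(x)=x^{m/2}J_m(2\mu\sqrt x)$$
has a zero of order $m$ at $0$. The identity $(y^lJ_l(y))'=y^lJ_{l-1}(y)$ gives
$$f^{(j)}(x)=\mu^jx^{(m-j)/2}J_{m-j}(2\mu\sqrt x)\qquad(j\le m).$$
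Since $|J_l|\le1$ on $\mathbb R$, the function $f$ is $m$-flat.

Take $\mu=m/2$ and $b=f(1)=J_m(m)$. We have $J_m(m)\sim cm^{-1/3}$ with $c>0$ [W, Chapter VIII], so $j_0=O(\log m)$. For $\kappa<2$ and any fixed $A_\kappa$,
$$N=D(\kappa,A_\kappa(j_0+1))\le\kappa m/2+O(\log m)<m$$
when $m$ is large. Thus $f$ is controlled to order $N+1$, and (1.2) fails.

The same family shows that Theorem B(i) is optimal. Take $2\mu=m/\cosh t$ and $k=\lfloor m-\kappa\mu\rfloor$. Debye's formula [W, Chapter VIII] gives $f(1)=\exp(m(\tanh t-t)+O(\log m))$. So $e^{tk}f(1)\to\infty$ whenever $0<\kappa<2\sinh(t)/t$.

**The threshold $\pi/2$.** Let
$$f(x)=\tanh^m(\pi Hx/4),\qquad m=\lfloor e^{\pi H/2}/4\rfloor.$$
This function is holomorphic and bounded by $1$ in $|\operatorname{Im}x|\le1/H$. Hence $|f^{(j)}|\le j!H^j$ on $\mathbb R$, which corresponds to $\mu_j=Hj$.

As $H\to\infty$, $f(1)\to e^{-1/2}$, so we may take $b=1/e$ and $j_0=1$. For $\kappa<\pi/2$ and large $H$, we have $D(\kappa,1)<2e^{\kappa H}<m$. So (1.2) fails. This completes the proof of Theorem A. ∎

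**Linear dependence on $N$.** Take $\mu_j\equiv m$ and $b=1$, so that $\mathbf N<em$. The function $x^m$ needs exponent $m$ in (1.2), and $\log x^m$ has mean oscillation $2m/e$ on $[0,1]$. The function $\cos mx$ has at least $\lfloor m/\pi\rfloor$ zeros. So the order of growth in $N$ cannot be improved in (1.2)–(1.5).

**Thin sets and high dimensions.** Let $K=[0,1]\times B^{d-1}$, where $B^{d-1}$ is the closed unit ball of $\mathbb R^{d-1}$. Let $f(t,y)=y_1+t^m/m!$. With $M_0=b=\|f\|_K$ and $\mu_j\equiv2$, this function satisfies the hypotheses of [R1], and $\mathbf N=12$ for all $m$ and all $d\ge2$.

Taking $L=[0,1]\times\eta B^{d-1}$ with $\eta\to0$ and $m>12$ shows that (1.3) cannot hold for all convex bodies $L\subset K$.

Next fix $0<q<p<\infty$. As $d\to\infty$, every normalized moment of $|y_1|$ of positive order tends to $0$. So the ratio of the normalized $L^p$ and $L^q$ norms of $f$ tends to
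$$(mq+1)^{1/q}(mp+1)^{-1/p},$$
which is unbounded in $m$. Hence the dimension-free comparison of $L^p$ norms suggested in [R1, Remark 5.9] does not hold with a constant depending only on $p$, $q$, the weight and the degree.
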